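\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}

\title{Safety for All Time from Average-Case Perception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Worst-case guarantees for control from images rest on uniform bounds on the perception error, which are obtained from smoothness assumptions and exponentially many samples. We show that neither is needed if the controller randomizes. Consider a known linear system, possibly unstable and partially observed, an arbitrary unknown camera, and a class of perception maps of VC dimension $d$ that contains an accurate one. From a number of labeled images nearly linear in $d$, we construct a controller that with high probability keeps the state and input in an explicit ball \emph{for all time}. The guarantee holds against every bounded adversarial disturbance that cannot react instantly to the controller's random choices, and no labels or costs are observed in operation. We also prove that deterministic controllers need exponentially many labels, and that for the $n$-dimensional integrator the best radius attainable with $N\ge\mathrm{poly}(n)$ labels is $\Theta(1+\sqrt{n/\log N})$.
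\end{abstract}

\section{Introduction}

A learned perception system is trained and tested on average, while robust control asks for an error bound at every state the system might reach. Dean, Matni, Recht, and Ye~\cite{dmry} connected the two by assuming smoothness and sampling on a grid, whose size is exponential in the state dimension. They closed with three obstacles to a statistical treatment. The controller changes the distribution of images. The constants in generalization bounds cannot be measured. Finally, safety concerns rare events, which seem to require enormous samples. Dean and Recht~\cite{dr} then showed that a perception error at a single point can destabilize a linear feedback loop, and concluded that pointwise bounds are necessary despite their exponential cost.

We show that a randomized controller overcomes all three obstacles. Our main result, Theorem~\ref{thm:main}, turns an ordinary supervised training set into a guarantee that, with probability $1-\delta$, the closed loop never leaves an explicit ball. It applies to every controllable and observable linear system and assumes no continuity of the camera or the perception maps. Let $n$ be the state dimension, $d$ the VC dimension of the perception class, and $\nu\le n$ the number of images needed to reconstruct the state. For marginally stable systems, such as the double integrator in~\cite{dmry}, the number of labels is
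\[
N=O\big(\nu^2(d\log 2\nu+\log(1/\delta))\big).
\]
For unstable systems it is $\widetilde O(\nu^2d\,(dn/\delta)^{\zeta})$ for any fixed $\zeta>0$, with a radius that depends on $\zeta$. If no map in the class is uniformly accurate, a finite-horizon guarantee remains (Theorem~\ref{thm:fixed}): a small constant test error, which can be measured, is amplified to any desired level of reliability.

The controller has three parts. It steers to random targets, so that no disturbance can aim the state at a rare perception error. It takes a vote among several state estimates, so that only a burst of errors can cause harm. Over an infinite horizon such bursts would still occur, so it also retrains the perception map to agree with the known dynamics on the unlabeled images it has seen. This makes large errors rare quickly enough that the failure probabilities are summable over all time.

We complement the construction with three lower bounds. Deterministic controllers need exponentially many labels, even to choose between two linear perception maps. The trade-off we obtain between labels and radius is optimal up to constants for the integrator. For unstable systems, a power of $1/\delta$ in the sample size cannot be avoided.

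\subsection{Related work}

\paragraph{Uniform error bounds}
The guarantees of~\cite{dmry,dr} hold for all bounded disturbances or references at once, and use Lipschitz assumptions with dense sampling. Measurement-robust barrier functions~\cite{mrcbf} and recent nonlinear system level designs~\cite{vsls} cover richer dynamics, but also need a pointwise bound on the perception error. Our guarantee orders the quantifiers differently: for each disturbance strategy, the system is safe with high probability. Proposition~\ref{prop:det} shows that this change is necessary for a polynomial sample size.

\paragraph{Statistical guarantees in closed loop}
Mhammedi et al.~\cite{richlqr} learn to control from nonlinear observations with polynomially many samples, without labels or a model. They bound an expected finite-horizon cost, and assume a stable system, Gaussian noise, and a fully decodable state. Conformal methods~\cite{yang,pwc,conformal} give probabilistic safety by calibrating errors on a grid of states, or over trajectories or environments drawn from a fixed distribution. Wu, Ong, and Xue~\cite{wu} certify infinite-time safety from sampled stochastic disturbances, without learned perception. We know of no earlier result that gives infinite-horizon safety under adversarial disturbances from polynomially many labeled images.

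\paragraph{Techniques}
Several of our ingredients have precedents. Turning average-case into worst-case correctness by randomizing and voting is the idea of program self-correction~\cite{blr}. Gaussian changes of measure underlie randomized smoothing~\cite{smoothing}, and injected noise is used against distribution shift in~\cite{dart,richlqr}. Our vote is the confidence boosting rule of Nemirovsky and Yudin~\cite{ny}. Our consistency test is a parity relation from fault detection~\cite{cw}, and similar tests serve as self-supervised losses in robotics~\cite{nava}. Lemma~\ref{lem:net} combines the $\eps$-net argument of Haussler and Welzl~\cite{hw} with the coupling of Haghtalab, Roughgarden, and Shetty~\cite{hrs}; see~\cite{brs} for related results on empirical risk minimization.

\subsection{Notation}
Norms are Euclidean for vectors and spectral for matrices. The letters $c,c_0,c_1$ denote universal constants. For measures, $P\le K\mu$ means $P(S)\le K\mu(S)$ for every measurable $S$. All spaces are standard Borel, and we make the usual measurability assumptions of VC theory.

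\section{Problem setting}

We study the system
\begin{equation}\label{eq:sys}
x_{t+1}=Ax_t+Bu_t+w_t,\qquad z_t\sim q(\cdot\mid x_t),
\end{equation}
with $x_t\in\R^n$ and $\norm{x_0},\norm{w_t}\le\bar w$ for a known $\bar w>0$. The controller sees only the images $z_t$. The camera $q$ is an arbitrary unknown Markov kernel: given $x_t$, the image is drawn independently of the past. Deterministic cameras are a special case. A \emph{perception map} $p$ estimates $Cx$ from $z$. The matrices $A,B,C$ are known, with $(A,B)$ controllable and $(A,C)$ observable.

Before operation, the learner may choose $N$ states and obtain an image at each. It has a class $\cP$ of perception maps, and $d\ge1$ bounds the VC dimension of the sets
\[
\{(y,z,s):\norm{p(z)-y}>s\},\qquad p\in\cP.
\]
For a finite class this dimension is at most $\log_2|\cP|$, and for ReLU networks it is polynomial in the number of weights~\cite{bartlett}. Given a known tolerance $\gamma\ge0$, we call $\cP$ \emph{realizable within radius $R$} if some $p_\star\in\cP$ satisfies $\norm{p_\star(z)-Cx}\le\gamma$ almost surely whenever $\norm x\le R$ and $z\sim q(\cdot\mid x)$. The goal is to ensure that $\norm{x_t},\norm{u_t}\le R$ for every $t\ge0$.

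\subsection{Background on sampled systems}

Our controller uses one image every $h$ steps. We call these instants \emph{frames}. The following standard fact lets it steer anywhere between two frames, and reconstruct the state from $\nu$ frames.

\begin{lemma}
There are integers $h\ge1$ and $1\le\nu\le n$ and matrices $M_0,\dots,M_{\nu-1}$ such that $\cC=[A^{h-1}B\ \cdots\ AB\ \ B]$ has rank $n$ and $F=A^h$ satisfies
\begin{equation}\label{eq:recon}
F^\nu=\sum_{i=0}^{\nu-1}M_iCF^i.
\end{equation}
\end{lemma}
\begin{proof}
Take a prime $h\ge n$ for which distinct eigenvalues of $A$ have distinct $h$th powers. Each pair of eigenvalues excludes at most one prime. The rank condition follows from controllability. For $\theta\ne0$ the polynomial $s^h-\theta$ has simple roots, so $\ker(F-\theta I)$ is the direct sum of the spaces $\ker(A-\lambda I)$ with $\lambda^h=\theta$. At most one of these is nonzero. Thus an eigenvector of $F$ with nonzero eigenvalue is an eigenvector of $A$, and by observability it is not in $\ker C$. Hence $F$ is nilpotent on the invariant subspace $\bigcap_{i<n}\ker CF^i$. So $F^n$ vanishes there, which gives~\eqref{eq:recon} with $\nu=n$.
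\end{proof}

Fix any such $h$, $\nu$, and $M_i$, and define
\[
\Gamma=\sum_{i=0}^h\norm{A^i},\qquad
\kappa_c=(1+\Gamma\norm B)(1+\norm{\cC^\dagger}),\qquad
\kappa_o=(1+\norm C)\Big(1+\sum_i\norm{M_i}\Big).
\]

\begin{example}
If $B=C=I$, we can take $h=\nu=1$. For a double integrator whose camera reveals only position, we can take $h=\nu=2$.
\end{example}

\paragraph{Admissible disturbances}
At each frame, an adversary chooses functions $\omega_t$ for the next $h$ steps, and $w_t=\omega_t(x_t,u_t)$. Each $\omega_t$ must be bounded by $\bar w$ and $\lambda_0$-Lipschitz, where $\lambda_0=1/(100n\Gamma\kappa_c)$. The adversary knows the camera, the training data, and the entire past, but not the controller's future random draws. This model includes every fixed bounded sequence, every bounded disturbance that reacts with a delay of at least $h$ steps, and small unmodeled dynamics.

\section{Average-case perception error}\label{sec:error}

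We first show how the controller can make its own images resemble the training data. There are two design parameters: an integer $k\ge1$, which sets the size of the vote, and a number $a\in[1,\sqrt n]$, which trades labels against radius. Put
\[
E=(2k+1)\nu+1,\qquad g=\sum_{j=0}^E\norm{F^j},\qquad \varrho=\Gamma(\bar w+\gamma),
\]
\[
\tau=\kappa_o^2g\varrho,\qquad r=3\kappa_o^3g^2\varrho,\qquad D=10\kappa_o^3g^3\varrho,\qquad \sigma=D/a.
\]
Here $\tau$ is the tolerance of the consistency test, $r$ is the accuracy of a good state estimate, $D$ bounds the distance between the state and its target, and $\sigma$ is the spread of the targets. The safety radius is
\begin{equation}\label{eq:R}
R=6\Gamma\kappa_c\,\sigma\sqrt n=60\,\Gamma^2\kappa_c\kappa_o^3\,g^3\,(\bar w+\gamma)\,\frac{\sqrt n}{a}.
\end{equation}

Time is divided into \emph{epochs} of $E$ frames. Within an epoch, $(X_j,Z_j)$ denotes the state and image at frame $j\in\{0,\dots,E\}$, and frame $E$ is frame $0$ of the next epoch. An epoch begins with an estimate $\xi_0$ of $X_0$, and it \emph{starts well} if $\norm{X_0-\xi_0}\le3r$. The first epoch uses $\xi_0=0$ and so starts well.

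For $j=1,\dots,E$, the controller draws a \emph{target} $\xi_j$ at frame $j-1$ from $\mathcal N(0,\sigma^2I)$, conditioned on
\[
\norm{\xi_j}\le2\sigma\sqrt n\quad\text{if }j<E,\qquad
\norm{\xi_j}\le2\sigma\sqrt n+2D\quad\text{if }j=E.
\]
It then applies the $h$ inputs stacked in $\cC^\dagger(\xi_j-F\xi_{j-1})$. The \emph{offsets} $\Delta_j=X_j-\xi_j$ satisfy
\begin{equation}\label{eq:offset}
\Delta_j=F\Delta_{j-1}+W_j,\qquad\norm{W_j}\le\Gamma\bar w,
\end{equation}
where $W_j$ is the accumulated disturbance. The last target has a wider range, so that frame $E$ can inspect every state that the other frames might visit.

Let $\mu_b$ be the law of $(x,z)$ when $x\sim\mathcal N(b,\sigma^2I)$ and $z\sim q(\cdot\mid x)$. Training data will be drawn from $\mu_0$. Let $\cB$ be the set of pairs $(x,z)$ with $\norm x\le2\sigma\sqrt n+D$.

\begin{lemma}[Randomization implies coverage]\label{lem:cover}
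In an epoch that starts well, $\norm{x_t},\norm{u_t}\le R$ throughout. For $1\le j\le E$, let $P_j$ be the law of $(X_j,Z_j)$ given everything that precedes the draw of $\xi_j$, including the adversary's choice. Then there is a vector $b$ with $\norm b\le D$ such that
\begin{enumerate}
\item[(i)] $P_j\le2\mu_b$ and $P_j\le e^{6n}\mu_0$;
\item[(ii)] if $j<E$, then $P_j(\cB)=1$;
\item[(iii)] if $j=E$, then $P_j(S)\ge\frac12\mu_b(S)$ for every $S\subseteq\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:offset}, $\norm{\Delta_j}\le g(3r+\Gamma\bar w)\le D$ whatever the targets are. This gives (ii). Write $s=\sigma\sqrt n\ge D$. For $j\ge1$ we have $\norm{\xi_j}\le4s$ and $\norm{X_j}\le5s$. We use the bounds on $x_t$ and $u_t$ only when all earlier epochs also started well, and we understand the first assertion in this sense. Then $\norm{X_0}\le5s$ and $\norm{\xi_0}\le6s$. So every input has norm at most $6\Gamma\norm{\cC^\dagger}s\le R$, and every state between frames has norm at most $\Gamma(5s+6\Gamma\norm B\norm{\cC^\dagger}s+\bar w)\le R$.

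Now fix the past and regard $\Delta_j$ as a function $\Delta(\xi)$ of the target $\xi\in\R^n$. Changing $\xi$ by a vector of length $\ell$ changes each input by at most $U=\norm{\cC^\dagger}\ell$. The largest resulting change $V$ in a state during these $h$ steps obeys
\[
V\le\Gamma\norm BU+\Gamma\lambda_0(V+U).
\]
Since $\Gamma\lambda_0\le\frac12$, we get $V+U\le2\kappa_c\ell$. Hence $\Delta(\cdot)$ is $\lambda$-Lipschitz, with $\lambda=2\Gamma\lambda_0\kappa_c=1/(50n)$.

The map $\xi\mapsto x=\xi+\Delta(\xi)$ is therefore a bi-Lipschitz bijection of $\R^n$. Almost everywhere, its Jacobian determinant lies in $[(1-\lambda)^n,(1+\lambda)^n]\subset[0.98,1.03]$. Let $b=\Delta(0)$, so that $\norm{x-b-\xi}\le\lambda\norm\xi$. For $\norm\xi\le4\sigma\sqrt n$,
\[
\frac{\big|\norm{x-b}^2-\norm\xi^2\big|}{2\sigma^2}\le8n(2\lambda+\lambda^2)\le\frac13.
\]
By Markov's inequality, the event on which the target is conditioned has probability at least $3/4$. So on the image of the allowed targets, the density of $X_j$ divided by that of $\mathcal N(b,\sigma^2I)$ lies between $e^{-1/3}/1.03>\frac12$ and $e^{1/3}/(0.75\cdot0.98)<2$. Elsewhere the density is zero. When $j=E$, this image contains the ball of radius $2\sigma\sqrt n+D$, because $\norm{\Delta(\cdot)}\le D$. Drawing $Z_j$ from the kernel $q$ preserves these bounds, which proves (iii) and $P_j\le2\mu_b$. Finally, for $\norm x\le5s$ we have $d\mu_b/d\mu_0\le\exp(\norm b\norm x/\sigma^2)\le e^{5n}$, and $2e^{5n}\le e^{6n}$.
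\end{proof}

We track two kinds of mistakes, \emph{errors} and \emph{gross errors}:
\[
\cE_p=\{(x,z):\norm x\le R,\ \norm{p(z)-Cx}>\gamma\},\qquad
\cG_p=\{(x,z)\in\cB:\norm{p(z)-Cx}>2\tau\}.
\]
Their sizes are measured by the test error $\err(p)=\mu_0(\cE_p)$ and by $\pi(p)=2\sup_{\norm b\le D}\mu_b(\cG_p)$.

\begin{lemma}\label{lem:transfer}
For every map $p$ we have $\pi(p)\le2e^{a^2/2}\sqrt{\err(p)}$. In an epoch that starts well, for $1\le j\le E$,
\[
P_j(\cE_p)\le2e^{a^2/2}\sqrt{\err(p)},\qquad
P_j(\cG_p)\le\pi(p),\qquad
P_E(\cG_p)\ge\tfrac18e^{-4a^2}\pi(p)^2.
\]
\end{lemma}
\begin{proof}
The second moment of $d\mu_b/d\mu_{b'}$ under $\mu_{b'}$ is $\exp(\norm{b-b'}^2/\sigma^2)$. By Cauchy--Schwarz,
\[
\mu_b(S)\le\exp\big(\norm{b-b'}^2/2\sigma^2\big)\sqrt{\mu_{b'}(S)}.
\]
The upper bounds follow from this inequality with $b'=0$, from Lemma~\ref{lem:cover}(i), and from $\cG_p\subseteq\cE_p$. Any two vectors of norm at most $D$ are within $2a\sigma$ of each other, so $\pi(p)/2\le e^{2a^2}\sqrt{\mu_b(\cG_p)}$ whenever $\norm b\le D$. Lemma~\ref{lem:cover}(iii) then gives the lower bound.
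\end{proof}

The last inequality is what makes retraining work. If some disturbance can make gross errors likely, then no disturbance can hide them from frame $E$.

\section{Analysis and synthesis of randomized controllers}

\subsection{Voting for reliability}

Given a map $p$, form the measurements
\[
y_j=p(Z_j)-C\xi_j=C\Delta_j+\eta_j,\qquad\text{where }\eta_j=p(Z_j)-CX_j.
\]
Split frames $1,\dots,E-1$ into $2k+1$ consecutive blocks of length $\nu$. Block $l\in\{0,\dots,2k\}$ predicts the final offset $\Delta_E$ by
\[
\widehat\Delta^{(l)}=F^{(2k-l)\nu}\sum_{i=0}^{\nu-1}M_i\,y_{l\nu+1+i}.
\]
Let $\widehat\Delta$ be the first prediction that is within $2r$ of at least $k+1$ of the predictions, itself included. If there is none, set $\widehat\Delta=0$. The next epoch begins with the estimate $\xi_E+\widehat\Delta$.

Frame $E$ does not vote. We say that $p$ \emph{passes the audit} of the epoch if
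\[
\norm{y_E-C\widehat\Delta^{(2k)}}\le\tau.
\]
This test uses only stored images and targets, so it can be evaluated later for any candidate map.

\begin{lemma}[Accuracy implies safety]\label{lem:vote}
Consider an epoch that starts well.
\begin{enumerate}
\item[(i)] If the vote uses a map $p$ chosen before the epoch, then the next epoch starts well except with conditional probability at most $(4\nu\pi(p))^{k+1}$.
\item[(ii)] Let $p$ be any map with $\norm{\eta_j}\le\gamma$ throughout the last block. Then $p$ passes the audit if $\norm{\eta_E}\le\gamma$, and fails it if $\norm{\eta_E}>2\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j=l\nu+1$ be the first frame of block $l$. By~\eqref{eq:offset}, $\Delta_{j+i}=F^i\Delta_j+v_i$ with $\norm{v_i}\le g\Gamma\bar w$. Using~\eqref{eq:recon} and $E-j=(2k+1-l)\nu$,
\[
\widehat\Delta^{(l)}-\Delta_E=F^{(2k-l)\nu}\sum_{i=0}^{\nu-1}M_i(Cv_i+\eta_{j+i})-v_{E-j}.
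\]
So if the perception errors in the block have norm at most $s$, then
\begin{equation}\label{eq:block}
\norm{\widehat\Delta^{(l)}-\Delta_E}\le\max\{1,\norm{F^{(2k-l)\nu}}\}\,\kappa_o\,(g\Gamma\bar w+s).
\end{equation}

Call a block \emph{spoiled} if one of its frames lies in $\cG_p$. All voting frames lie in $\cB$, so an unspoiled block satisfies~\eqref{eq:block} with $s=2\tau$, and its prediction is within $r$ of $\Delta_E$. Suppose at least $k+1$ blocks are unspoiled. Then each of their predictions qualifies in the vote, and every qualifying prediction is within $2r$ of one of them. Thus $\norm{\widehat\Delta-\Delta_E}\le3r$, and the next epoch starts well. By Lemma~\ref{lem:transfer}, each block is spoiled with probability at most $\nu\pi(p)$, conditionally on its past. The probability that $k+1$ blocks are spoiled is therefore at most $\binom{2k+1}{k+1}(\nu\pi(p))^{k+1}$. This proves (i).

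For (ii), apply~\eqref{eq:block} with $l=2k$ and $s=\gamma$. The audit residual equals $\eta_E+C(\Delta_E-\widehat\Delta^{(2k)})$, and its second term has norm at most $\norm C\kappa_og\varrho\le\tau-\gamma$.
\end{proof}

This already gives a guarantee for an arbitrary pretrained map, with no realizability assumption.

\begin{theorem}\label{thm:fixed}
Run the controller with a fixed map $p$. For every camera, admissible disturbance, and horizon $T$,
\[
\Pr\big[\norm{x_t},\norm{u_t}\le R\text{ for all }t\le T\big]\ \ge\ 1-T\Big(8\nu e^{a^2/2}\sqrt{\err(p)}\Big)^{k+1}.
\]
\end{theorem}
\begin{proof}
At most $T$ epochs end by time $T$. Take a union bound over the first epoch that fails to start well, using Lemmas~\ref{lem:transfer} and~\ref{lem:vote}(i). Then apply Lemma~\ref{lem:cover}.
\end{proof}

For $a=1$ and $\err(p)\le1/(700\nu^2)$, the failure probability is at most $T2^{-k-1}$. This hypothesis can be checked directly: a map that violates it makes no error on $\lceil700\nu^2\log(1/\delta)\rceil$ fresh samples with probability at most $\delta$. The size of the validation set does not depend on $k$ or $T$.

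\subsection{Retraining for an infinite horizon}

To remove the dependence on $T$, the map must improve in operation. Retraining on estimated states would add their error to the labels at every round. We instead keep the original labels as an anchor, and ask each candidate to be consistent with its own outputs. The tolerances $\gamma$ and $\tau$ then never change.

\paragraph{The controller}
Draw $N$ independent training pairs from $\mu_0$. After $m=0,1,2,4,8,\dots$ epochs, solve
\begin{equation}\label{eq:train}
\begin{array}{rl}
\text{find}&p\in\cP\\
\text{subject to}&\text{no training pair lies in }\cE_p,\\
&p\text{ passes the audits of epochs }1,\dots,m.
\end{array}
\end{equation}
Any solution may be returned. Use it in the vote until the next retraining.

The audit images are neither independent nor identically distributed, so we need an $\eps$-net theorem for adaptive data. It is proved in Appendix~\ref{app:net}.

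\begin{lemma}\label{lem:net}
Let $V_1,\dots,V_m$ be an adapted sequence, and let $Q_i$ be the conditional law of $V_i$ given the past. Let $\mu$ be a fixed probability measure and $\cS$ a fixed family of sets. Suppose that almost surely $Q_i\le K\mu$ and $Q_i(S)\ge\beta$ for all $i$ and all $S\in\cS$. Suppose also that $\cS$ cuts at most $\Pi(L)$ subsets out of any $L$ points. If $m\beta\ge8$, then for every integer $L\ge1$,
\[
\Pr[\text{some }S\in\cS\text{ contains no }V_i]\le2\,\Pi(2mL)\,2^{-m\beta/2}+4me^{-L/K}.
\]
\end{lemma}

\begin{lemma}[Consistency implies accuracy]\label{lem:audit}
Let $\cP_0=\{p\in\cP:8\nu e^{a^2/2}\sqrt{\err(p)}\le1\}$. Consider a process in which every epoch starts well almost surely. Fix $m\ge1$ and $\delta'\in(0,\frac12]$. With probability at least $1-\delta'$, every $p\in\cP_0$ that passes the first $m$ audits satisfies
\[
\pi(p)^2\le c_1e^{4a^2}\,\frac{dn\nu\log(m/\delta')}{m}.
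\]
\end{lemma}
\begin{proof}
Let $V_i$ consist of the last $\nu+1$ state--image pairs of epoch $i$, and let $S_p=(\cE_p^c)^\nu\times\cG_p$. By Lemma~\ref{lem:vote}(ii), if $V_i\in S_p$ then $p$ fails audit $i$.

We condition frame by frame. Lemma~\ref{lem:cover}(i) gives $Q_i\le K\mu_0^{\otimes(\nu+1)}$ with $K=e^{12n\nu}$. For $p\in\cP_0$, Lemma~\ref{lem:transfer} shows that the last block avoids $\cE_p$ with probability at least $3/4$. Whatever happens in that block, frame $E$ then falls in $\cG_p$ with probability at least $e^{-4a^2}\pi(p)^2/8$. Hence $Q_i(S_p)\ge e^{-4a^2}\pi(p)^2/16$.

Let $\beta=c_1dn\nu\log(m/\delta')/(16m)$, and apply Lemma~\ref{lem:net} to the nonrandom family
\[
\cS=\{S_p:p\in\cP_0,\ \pi(p)^2>16e^{4a^2}\beta\}.
\]
Sauer's lemma gives $\Pi(L)\le(\nu L+1)^d(L+1)^d\le(2\nu L)^{2d}$. With $L=\lceil K\log(8m/\delta')\rceil$, the second term in Lemma~\ref{lem:net} is at most $\delta'/2$. Also $\log\Pi(2mL)\le c\,dn\nu\log(m/\delta')$. So for $c_1$ large enough, $m\beta\ge8$ and the first term is at most $\delta'/2$. Outside the exceptional event, every map that indexes a member of $\cS$ fails some audit.
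\end{proof}

Our main result follows by combining the vote with the audit.

\begin{theorem}\label{thm:main}
There is a universal constant $c_0$ with the following property. Let $k\ge4$, $a\in[1,\sqrt n]$, and $\delta\in(0,\frac12]$. Suppose that $\cP$ is realizable within the radius $R$ in~\eqref{eq:R}. Put
\[
\Lambda=\frac{c_0e^{4a^2}dn\nu^3}{\delta},\qquad
\eps=\frac{e^{-a^2}}{64\nu^2}\,\Lambda^{-4/(k-3)},\qquad
N\ge c_0\,\frac{d\log(1/\eps)+\log(1/\delta)}{\eps}.
\]
Then, for every admissible disturbance,
\[
\Pr\big[\norm{x_t},\norm{u_t}\le R\text{ for all }t\ge0\big]\ \ge\ 1-\delta.
\]
The controller uses no further labels, and solves~\eqref{eq:train} only $O(\log t)$ times by time $t\ge2$.
\end{theorem}
\begin{proof}
Consider a modified process in which, whenever an epoch would not start well, its estimate $\xi_0$ is replaced by the true state. Call this a \emph{rescue}. Every epoch of the modified process starts well, and it agrees with the actual process until the first rescue. By Lemma~\ref{lem:cover}, it suffices to show that a rescue occurs with probability at most $\delta$.

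Program~\eqref{eq:train} is almost surely feasible, since $p_\star$ fits the labels and, by Lemma~\ref{lem:vote}(ii), passes every audit.

The classical $\eps$-net theorem~\cite{hw,behw} states that, with probability at least $1-\delta/3$, a sample of $c(d\log(1/\eps)+\log(1/\delta))/\eps$ independent points meets every set of measure greater than $\eps$ in a family of VC dimension at most $d$. We apply it to the sets $\cE_p$. It shows that the event $H_0$, that every map fitting the labels has $\err(p)\le\eps$, has probability at least $1-\delta/3$. Such maps belong to $\cP_0$, and by Lemma~\ref{lem:transfer} they satisfy $4\nu\pi(p)\le\Lambda^{-2/(k-3)}\le1$. Therefore
\begin{equation}\label{eq:split}
(4\nu\pi(p))^{k+1}\le\Lambda^{-2}\,(4\nu\pi(p))^4.
\end{equation}

For $m=1,2,4,\dots$, let $H_m$ be the event in Lemma~\ref{lem:audit} with $\delta'=\delta/(6m)$. These events all hold with probability at least $1-\delta/3$. Since $\log(6m^2/\delta)\le c(m/\delta)^{1/3}$, on $H_0\cap H_m$ the map chosen after epoch $m$ satisfies
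\begin{equation}\label{eq:decay}
(4\nu\pi(p))^4\le c\,e^{8a^2}d^2n^2\nu^6\,\delta^{-2/3}m^{-4/3}\le\frac{\delta\Lambda^2}{30}\,m^{-4/3},
\end{equation}
provided $c_0$ is large enough.

The event $H_0\cap H_m$ is determined by the end of epoch $m$. By Lemma~\ref{lem:vote}(i), \eqref{eq:split}, and~\eqref{eq:decay}, the probability that it holds and one of epochs $m+1,\dots,2m$ ends in a rescue is at most $\delta m^{-1/3}/30$. Likewise, the probability that $H_0$ holds and the first epoch ends in a rescue is at most $\Lambda^{-2}\le\delta/6$. The total probability of a rescue is thus at most
\[
\frac\delta3+\frac\delta3+\frac\delta6+\frac{\delta}{30}\sum_{i\ge0}2^{-i/3}\le\delta.\qedhere
\]
\end{proof}

The bounds in the introduction correspond to $a=1$ and two choices of $k$.
\begin{itemize}
\item For any $A$ and any $\zeta>0$, the choice $k=3+\lceil16/\zeta\rceil$ gives $N=\widetilde O(\nu^2d\,(dn/\delta)^\zeta)$, since $\nu\le n$. The radius does not depend on $d$ or $\delta$.
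\item The choice $k=3+\lceil\log\Lambda\rceil$ gives $N=O(\nu^2(d\log2\nu+\log(1/\delta)))$. If the spectral radius of $A$ is at most one, then $g$ grows at most polynomially in $k$. For a fixed system, the radius then grows only polylogarithmically in $d/\delta$.
\end{itemize}

\subsection{Waypoint tracking and nonlinear dynamics}

To follow a route, it is enough to train at sites along it.

\begin{corollary}
Let $x^{\rm ref}_t$ be a fixed sequence of waypoints with $\norm{x^{\rm ref}_{t+1}-x^{\rm ref}_t}\le\Delta_{\rm ref}$. Suppose each waypoint is within $r_{\rm ref}$ of one of $J$ sites $s_i$ with $As_i=s_i$, and $x_0$ is within $\bar w$ of the site nearest to $x_0^{\rm ref}$. Suppose $\cP$ is realizable within radius $R$ of each site. Let $N$ be as in Theorem~\ref{thm:main}, with $\delta/J$ in place of $\delta$. Then $JN$ labels suffice to ensure, with probability at least $1-\delta$, that
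\[
\sup_{t\ge0}\norm{x_t-x_t^{\rm ref}}\le R+3\Gamma\kappa_c(r_{\rm ref}+Eh\Delta_{\rm ref}).
\]
\end{corollary}
\begin{proof}
Assign each epoch to the site nearest its initial waypoint, and run it in coordinates centered there. This translation preserves the dynamics and the offset $\Delta_0$. Keep separate labels, audits, and maps for each site. The probability bounds above use only the conditional laws of frames, so they apply to the epochs of each site. A union bound shows that all epochs start well with probability at least $1-\delta$.

Consecutive sites are within $\ell=2r_{\rm ref}+Eh\Delta_{\rm ref}$ of each other. So the bounds on $\norm{X_0}$ and $\norm{\xi_0}$ in Lemma~\ref{lem:cover} increase by at most $\ell$, and the state bound increases by at most $\Gamma\kappa_c\ell$. During an epoch, the waypoint stays within $r_{\rm ref}+Eh\Delta_{\rm ref}$ of the site.
\end{proof}

\begin{corollary}
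Let $x_{t+1}=f(x_t,u_t)+w_t$, where $f$ is continuously differentiable near the origin, $f(0,0)=0$, and $f$ has linearization $(A,B)$ there. Fix $k$ and $a$. For all sufficiently small $\bar w$ and all $\gamma\le\bar w$, Theorem~\ref{thm:main} holds for this system, provided that each $w_t$ is chosen by the preceding frame and $\norm{w_t}\le\bar w/2$.
\end{corollary}
\begin{proof}
We have $R=O(\bar w)$. On the convex set $\{\norm x,\norm u\le R\}$, the remainder $f(x,u)-Ax-Bu$ has Lipschitz constant $o(1)$ and size $o(\bar w)$ as $\bar w\to0$. Compose it with the projection onto this set, and absorb it into $\omega_t$. The resulting linear system has an admissible disturbance, and it agrees with the nonlinear system as long as it stays in the set.
\end{proof}

\subsection{Necessity of randomization and of the trade-offs}

The lower bounds apply to every learner. It may choose its $N$ training states adaptively, use every image in operation, and keep learning. All three use $x_0=0$, $\bar w=1$, $\gamma=0$, and a radius $R\ge1$. The cameras and perception maps have the form
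\begin{equation}\label{eq:template}
z=(x-sv,\ s),\qquad p_v(y,s)=y+sv,\qquad\norm v=1,
\end{equation}
where the scalar $s$ is specified in each case. The linear map $p_v$ recovers the state exactly, and an image with $s=0$ says nothing about $v$. The class of all $p_v$ has $d\le n+1$, since membership in each of the defining sets is an affine condition on $v$.

We first show that exponential sampling is unavoidable for a guarantee that covers all disturbance sequences at once.

\begin{proposition}\label{prop:det}
Let $A=B=C=I_n$, let $v$ be the first basis vector, and let $\cP=\{p_v,p_{-v}\}$. For every learner there is a realizable, deterministic, $O(R)$-Lipschitz camera with the following property. With probability at least
\[
\tfrac12\big(1-3R(N+1+3R)2^{-n}\big)
\]
over all of the learner's random bits, some sequence with $\norm{w_t}\le1$ drives the state out of the ball of radius $R$. In particular, a learner that outputs a deterministic controller, safe for all such sequences with probability $2/3$, needs $N\ge2^n/(9R)-4R$.
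\end{proposition}
\begin{proof}
Choose an even integer $\ell\in[\sqrt n,2\sqrt n]$. The lattice $\mathcal L=\mathbb Z^n/\ell$ contains $v/2$, and every point is within $1/2$ of it. Let $L=\lfloor2R\rfloor+1\le3R$. Draw independent uniformly random translates $\mathcal L_1,\dots,\mathcal L_L$ of $\mathcal L$, and use~\eqref{eq:template} with direction $\pm v$ and
\[
s(x)=\max_{1\le j\le L}\ \frac j2\,\big(1-20\operatorname{dist}(x,\mathcal L_j)\big)_+.
\]
This function is $10L$-Lipschitz. The unit ball has volume at most $(2\pi e/n)^{n/2}$, so a fixed point is within $1/20$ of $\mathcal L_j$ with probability at most $(2\pi e/n)^{n/2}(\ell/20)^n\le2^{-n}$.

Fix the learner's bits, and consider the $N$ states it queries when each query $x$ is answered by $(x,0)$. Except with probability $L(N+1+L)2^{-n}$, these states and the origin are farther than $1/20$ from every $\mathcal L_j$, and the translates are farther than $1/20$ from each other. On this event, the training data and the first image are the same for both signs.

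Set $y_0=0$. For $t<L$, let $y_{t+1}$ be a point of $\mathcal L_{t+1}$ nearest to $y_t+u_t$, and let
\[
w_t=y_{t+1}-y_t-u_t\pm v/2.
\]
Then $\norm{w_t}\le1$. By induction, $x_t=y_t\pm tv/2\in\mathcal L_t$ for $1\le t\le L$. So the image is $(y_t,t/2)$ for both signs, and the inputs agree. At time $L$ the two states are $L>2R$ apart, so at least one is outside the ball. Averaging over the sign and the translates gives the camera.
\end{proof}

Next, we show that the factor $\sqrt n/a$ in~\eqref{eq:R} cannot be improved, even for constant disturbances and smooth cameras.

\begin{proposition}\label{prop:radius}
Let $A=B=C=I_n$ and $\cP=\{p_v:\norm v=1\}$. For every learner there are a realizable, deterministic, $10$-Lipschitz camera and a constant disturbance of norm one such that
\[
\Pr\big[\norm{x_t}\le R\text{ for all }t\big]\le2(N+3R)\exp\Big(-\frac n{512R^2}\Big).
\]
\end{proposition}
\begin{proof}
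Let $\psi$ equal $j$ on $[j-\frac14,j+\frac14]$ for each integer $j$, and be linear in between. Let $\chi$ equal $1$ on $[0,R]$, vanish on $[2R,\infty)$, and be linear in between. Draw $v$ uniformly from the sphere, set $w_t=v$, and use~\eqref{eq:template} with $s(x)=\psi(\langle v,x\rangle)\chi(\norm x)$. The function $s$ is $6$-Lipschitz, so the camera is $10$-Lipschitz.

Fix the learner's bits, and let $L=\lfloor R\rfloor+2\le3R$. Consider a reference run in which each query $x$ is answered by $(x,0)$, and the image at time $t$ is $(y_t,t)$ with $y_t=\sum_{i<t}u_i$. This run does not depend on $v$. For a fixed $y$ with $\norm y\le4R$, the spherical cap bound~\cite[Lemma~2.2]{ball} gives
\[
\Pr\big[|\langle v,y\rangle|>\tfrac14\big]\le2\exp(-n/(512R^2)).
\]
So, except with the probability in the statement, $|\langle v,y\rangle|\le\frac14$ for every $y$ of norm at most $4R$ among the queries and $y_1,\dots,y_L$.

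On this event, the true training data agree with the reference run. Suppose the true state stays in the ball through time $L$. If the inputs agree before a time $t\le L$, then $x_t=y_t+tv$, so $\norm{y_t}\le4R$ and $s(x_t)=t$. Hence the images at time $t$ agree, and so do the inputs. By induction, $\langle v,x_L\rangle\ge L-\frac14>R$, which is a contradiction. Averaging over $v$ completes the proof.
\end{proof}

\begin{corollary}
Let $A=B=C=I_n$, $\bar w=1$, and $\gamma=0$. Let $R_\star(n,N)$ be the infimum of the state radii that can be guaranteed for all time with probability $2/3$ from $N$ labels, over all realizable classes with $d\le n+1$ and all admissible disturbances. There is a universal $c$ such that, for all $N\ge(2n)^c$,
\[
R_\star(n,N)=\Theta\Big(1+\sqrt{n/\log N}\Big).
\]
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:main} with $k=4$ and $a^2=\min\{n,(\log N)/36\}$. The quantities $\Gamma,\kappa_c,\kappa_o,g$ are absolute constants, so $R=O(\sqrt n/a)$. For $c$ large enough, $a\ge1$ and the theorem needs at most $(2n)^{c/2}e^{18a^2}\le N$ labels. For the lower bound, the first disturbance alone forces $R\ge1$. If $1\le R\le\sqrt n$, Proposition~\ref{prop:radius} forces $R^2\ge n/(512\log(3N+9\sqrt n))$.
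\end{proof}

Finally, for the scalar system with $A=2$ and a class of two maps, Theorem~\ref{thm:main} gives radius $2^{O(k)}$ with $O(\delta^{-O(1/k)}\log(1/\delta))$ labels. This form is necessary. The reason is the same as in stabilization over noisy channels~\cite{anytime}: a burst of errors of logarithmic length is enough to cause a failure.

\begin{proposition}
Let $A=2$, $B=C=1$, $\cP=\{p_1,p_{-1}\}$, and $L=\lfloor\log_2R\rfloor+2$. For every learner there are a realizable camera and a fixed disturbance sequence for which the state leaves $[-R,R]$ with probability at least $\frac14(2(N+1)L)^{-L}$.
\end{proposition}
\begin{proof}
In~\eqref{eq:template}, draw $s$ independently for each image. It takes each of the values $1,2,4,\dots,2^{L-1}$ with probability $1/(2(N+1)L)$, and is zero otherwise. Let $w_0=v=\pm1$, and let all later disturbances vanish. Then $x_t=y_t+2^{t-1}v$ for $t\ge1$, where $y_0=0$ and $y_{t+1}=2y_t+u_t$.

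With probability at least $\frac12(2(N+1)L)^{-L}$, we have $s=0$ in training and at time $0$, and $s=2^{t-1}$ at each time $t=1,\dots,L$. On this event both signs produce the same images, and hence the same inputs for the same random bits. The two values of $x_L$ differ by $2^L>2R$, so at least one sign fails.
\end{proof}

\section{Conclusion}

Safety from learned perception does not require a uniformly accurate learned map. Random targets control the distribution shift, a vote amplifies a measurable test error into high reliability, and consistency with the dynamics extends a finite training set to an infinite horizon. Exponential sampling remains necessary for deterministic controllers, and for disturbances that can react instantly and arbitrarily.

The result has limits. The radius is optimal in its dependence on $n$ and $N$ for the integrator, but we have not optimized its dependence on the system, and it can be large when the system is strongly unstable or poorly conditioned. The controller keeps the state in random motion, stores its audit images, and assumes that the training problem~\eqref{eq:train} can be solved. The camera must have the same law in training and in operation. We have not tested the method experimentally. A natural next question is how to combine these guarantees with near-optimal average cost.

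\appendix
\section{Nets from adaptive samples}\label{app:net}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We construct the process by rejection sampling. Independently for each $i$, prepare a fair coin and an infinite list of independent pairs $(v,s)\sim\mu\otimes\mathrm{Unif}[0,K]$. At step $i$, accept a pair from list $i$ if $s\le(dQ_i/d\mu)(v)$. Each pair is accepted with probability $1/K$, and the first two accepted points are independent draws from $Q_i$. The coin names one of them $V_i$ and the other $V_i'$. Generate the remaining history of step $i$ from its conditional law given the past and $V_i$, using fresh randomness. The history then has the correct law. Given the whole history, the points $V_i'$ are independent with laws $Q_i$.

If some $S\in\cS$ contains no $V_i$, select one such set as a function of the history. The number of indices with $V_i'\in S$ stochastically dominates a binomial variable with parameters $m$ and $\beta$. Since $m\beta\ge8$, Chebyshev's inequality shows that this number is at least $m\beta/2$ with probability at least $1/2$. The probability we wish to bound is therefore at most twice that of the event
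\[
\mathcal A=\{\text{some }S\in\cS\text{ contains no }V_i\text{ and at least }m\beta/2\text{ of the }V_i'\}.
\]

Let $\mathcal D$ be the event that, in every list, the first two accepted pairs are among the first $2L$ entries. Splitting these entries into two halves gives $\Pr[\mathcal D^c]\le2me^{-L/K}$.

Now condition on all the lists. The coins remain fair and independent. On $\mathcal D$, whether $S$ witnesses $\mathcal A$ depends only on its intersection with $2mL$ fixed points, so it suffices to consider $\Pi(2mL)$ representatives. For each representative $S$, the product
\[
\prod_{j\le i}\mathbf 1[V_j\notin S]\;2^{\mathbf 1[V_j'\in S]}
\]
is a nonnegative supermartingale in $i$. Indeed, the next factor is $1$ if neither accepted point lies in $S$, and $0$ if both do. If exactly one does, it is $0$ or $2$ with equal probability. By Markov's inequality, $S$ witnesses $\mathcal A$ with probability at most $2^{-m\beta/2}$. Hence
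\[
\Pr[\mathcal A]\le\Pi(2mL)\,2^{-m\beta/2}+2me^{-L/K}.\qedhere
\]
\end{proof}

\end{document}
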